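\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pP}{\mathbb{P}}

\title{All thematic indices of a matrix function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The indices of a thematic factorization of an admissible very badly approximable matrix function depend on the choice of the factorization. R.B. Alexeev and V.V. Peller proved that there is exactly one monotone non-increasing sequence of indices, and A.A. Condori found all sequences for unitary-valued $2\times2$ functions. In this paper, we find all sequences for matrix functions of any size. They are the positive integer points of an explicit union of cones whose vertices are the rearrangements of the non-increasing sequence. In particular, the monotone non-decreasing sequences are characterized by majorization. We also prove that recognizing a sequence of thematic indices is strongly NP-complete, and that the admissibility assumption cannot be dropped.
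\end{abstract}
\maketitle

\section{Introduction}

When a continuous function on the unit circle $\T$ is approximated as well as possible by bounded analytic functions, the error, unless it vanishes, has constant modulus and negative winding number (see \cite{Pe}). For matrix functions, Peller and Young \cite{PY1} replaced this one integer by a finite sequence, the thematic indices. They also noticed that a single function may give rise to several such sequences. Our aim is to determine all of them.

We write $\M_{m,n}$ for the $m\times n$ matrices with the operator norm, and $\pP_+$, $\pP_-$ for the orthogonal projections of $L^2$ onto $H^2$ and $H^2_-=L^2\ominus H^2$. The Hankel and Toeplitz operators with symbol $\Phi\in L^\infty(\M_{m,n})$ act on $H^2(\C^n)$ by $H_\Phi f=\pP_-\Phi f$ and $T_\Phi f=\pP_+\Phi f$. The essential norm is denoted by $\|\cdot\|_{\rm e}$.

\subsection{Superoptimal approximation}

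Let $s_0\ge s_1\ge\dots$ denote the singular values of a matrix. A \emph{superoptimal approximation} of $\Phi$ is a function $F\in H^\infty(\M_{m,n})$ that minimizes the sequence $\|s_j(\Phi-F)\|_\infty$, $j\geq0$, lexicographically. The terms of the minimal sequence are the \emph{superoptimal singular values} of $\Phi$; the first is $\|H_\Phi\|$. One calls $\Phi$ \emph{badly approximable} if $\|\Phi\|_\infty=\|H_\Phi\|$, \emph{very badly approximable} if $0$ is a superoptimal approximation, and \emph{admissible} if $\|H_\Phi\|_{\rm e}$ is smaller than every non-zero superoptimal singular value.

\subsection{Thematic factorizations and their indices}

A bounded analytic matrix function $\Theta$ is \emph{inner} if $\Theta^*\Theta=I$ on $\T$, and \emph{co-outer} if multiplication by its transpose $\Theta^t$ has dense range in $H^2$. A unitary-valued function $(\,v\ \bar\Theta\,)$ is \emph{thematic} if the column $v$ and the matrix function $\Theta$ are inner and co-outer. In size $1\times1$, this means a unimodular constant.

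\begin{definition}
Let $t=\|G\|_\infty>0$. A \emph{reduction} of $G$ is an identity
\begin{equation}\label{red}
G=W^*\begin{pmatrix}tu&0\\0&\Psi\end{pmatrix}V^*,\qquad V=(\,v\ \bar\Theta\,),\quad W^t=(\,w\ \bar\Xi\,),
\end{equation}
in which $V$ and $W^t$ are thematic, $u$ is unimodular, and $T_u$ is Fredholm with $\ind T_u>0$. We call $\ind T_u$ the \emph{index} and $\Psi$ the \emph{lower block} of the reduction. Blocks without rows or columns are allowed.
\end{definition}

Reduce $G$, then its lower block, and so on, $r$ times. After padding the thematic factors with identity blocks, we get
\begin{equation}\label{part}
G=W_0^*\cdots W_{r-1}^*\diag(t_0u_0,\dots,t_{r-1}u_{r-1},\Psi)\,V_{r-1}^*\cdots V_0^*.
\end{equation}
This is a \emph{partial thematic factorization} if $\|H_\Psi\|<t_{r-1}$, and a \emph{thematic factorization} if $\Psi=0$. The numbers $\ind T_{u_j}$ are its \emph{thematic indices}. It is \emph{monotone non-increasing} (or non-decreasing) if the indices belonging to each value of $t_j$ are so ordered. Following \cite{C}, the indices of a partial thematic factorization with $t_0=\dots=t_{r-1}$ are said to form a \emph{sequence of thematic indices for $G$}.

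A function with a thematic factorization is very badly approximable, and the $t_j$ are its non-zero superoptimal singular values. Conversely, every admissible very badly approximable function has such a factorization \cite{PY1,PT}. For these functions, the sum of the indices belonging to each value of $t_j$ is an invariant \cite{PY2,PT}. Alexeev and Peller \cite{AP1} proved that a monotone non-increasing factorization exists and that its indices are unique. Likewise, a badly approximable $G$ with $\|H_G\|_{\rm e}<\|H_G\|$ has exactly one non-increasing sequence of thematic indices,
\[ k=(k_0,\dots,k_{r-1}). \]

Condori \cite{C} showed that $(1,\dots,1,\sum k_j-r+1)$ and $(k_1,k_0,k_2,\dots,k_{r-1})$ are also sequences of thematic indices for $G$. For unitary-valued $2\times2$ functions he obtained the full list, namely $(k_0,k_1)$ and the pairs $(k_1-j,k_0+j)$ with $0\le j<k_1$. The problem of listing the sequences for larger matrices is raised in \cite[Section 5]{C} and left open.

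\subsection{What is proved here?}

Consider $G=\diag(\bar z^4,\bar z^2,\bar z^2)$. We shall see that $(4,1,3)$ and $(2,1,5)$ are sequences of thematic indices for $G$, while their midpoint $(3,1,4)$ is not. So the answer is not given by one system of linear inequalities. \emph{Which sequences occur, and do they depend on anything besides $k$?}

\begin{definition}
A \emph{move} replaces two adjacent entries $(x,y)$ of a sequence of positive integers by integers $(x',y')$ such that
\[ x'+y'=x+y,\qquad 1\le x'\le\min\{x,y\}. \]
We denote by $\cS(k)$ the set of sequences obtained from $k$ by finitely many (possibly no) moves.
\end{definition}

Our main result, Theorem \ref{main}, says that \emph{the sequences of thematic indices for $G$ are exactly the elements of $\cS(k)$}. It also describes $\cS(k)$ without recursion, by one system of inequalities for each rearrangement of $k$. Theorem \ref{all} then gives the indices of all thematic factorizations of any admissible very badly approximable function.

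Section \ref{prelim} collects the known results that we need. In Section \ref{module}, we determine the effect of one reduction on the maximizing vectors of $H_G$. The classification is proved in Section \ref{seq}. In Section \ref{hard}, we show that membership in $\cS(k)$ is strongly NP-complete. Hence, unless $\mathrm{P}=\mathrm{NP}$, the search over rearrangements cannot be replaced by any polynomial-time criterion. Section \ref{nonadm} shows that without admissibility even the sum of the indices can vary.

The algebra in Section \ref{module} is that of vector bundles on the projective line, and it has close relatives in the theory of matrix pencils and Kronecker modules. The condition in Theorem \ref{step}(a) is the elementary generalized majorization of Baraga\~na--Zaballa and Dodig--Sto\v si\'c \cite{BZ,DS}. For preinjective Kronecker modules, the counterpart of the move is known, and it computes iterated extensions recursively \cite{Sz2,Szo}. The counterpart of the majorization criterion in Corollary \ref{major} is due to Sz\'ant\'o \cite{Sz1}. Lin and Lysek \cite{LL} characterize the splitting types in one short exact sequence of bundles. A link between monotone thematic indices and Wiener--Hopf indices appears in \cite{AP2}. What we add is the exact correspondence between this algebra and arbitrary thematic factorizations, the non-recursive description for arbitrarily ordered sequences, and the results of the last two sections. The algebraic statements we use are proved below.

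\section{Unimodular functions and maximizing vectors}\label{prelim}

Let $\cB$ be the class of matrix functions $G$, of any size, with $\|G\|_\infty\le1$ and $\|H_G\|_{\rm e}<1$. For an $m\times n$ function $G\in\cB$, put
\[
\cM_G=\ker(I-H_G^*H_G)=\{f\in H^2(\C^n): G^*Gf=f,\ Gf\in H^2_-(\C^m)\}.
\]
This space is finite dimensional, and it is non-zero precisely when $\|H_G\|=1$. If $G$ has no rows or no columns, then $\cM_G=\{0\}$. Reductions of functions in $\cB$ are always taken with $t=1$.

The first two facts can be found in \cite[Chapters 3 and 14]{Pe}; see also \cite[Sections 2 and 3]{C}.

\begin{fact}\label{scalar}
If $u$ is unimodular and $T_u$ is Fredholm of index $a>0$, then $T_u$ is onto and $u=\bar z^a\bar h/h$ for an outer function $h\in H^2$. For $N\geq0$, the kernel of $T_{\bar z^Nu}$ is $\{ph:p\in\C[z],\ \deg p<a+N\}$.
\end{fact}

\begin{fact}\label{coouter}
If $v$ is an inner and co-outer column, $\varphi\in L^2$, and $\varphi v$ has entries in $H^2$, then $\varphi\in H^2$.
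\end{fact}

\begin{fact}[\cite{PY1,PT}; see also {\cite[Chapter 14]{Pe}}]\label{PT}
Let $G\in\cB$.
\begin{enumerate}
\item[(a)] For every non-zero $f\in\cM_G$, there is a reduction \eqref{red} in which $f$ is the product of $v$ and a scalar function.
\item[(b)] In every reduction of $G$, the functions $\Theta$ and $\Xi$ have left inverses in $H^\infty$, and $\|H_\Psi\|_{\rm e}\le\|H_G\|_{\rm e}$. In particular, $\Psi\in\cB$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 3.3]{AP1}}]\label{resid}
If two partial thematic factorizations \eqref{part} of one function have the same $t_0,\dots,t_{r-1}$, then their blocks $\Psi$ and $\Psi'$ satisfy $\Psi'=U_2\Psi U_1$ for constant unitary matrices $U_1$, $U_2$.
\end{fact}

\section{Reductions of badly approximable matrix functions}\label{module}

For $G\in\cB$, let $\cN_G=\sum_{j\ge0}z^j\cM_G$ be the $\C[z]$-module generated by $\cM_G$. It is finitely generated and torsion-free, hence free. Independence of its elements will mean independence over $\C[z]$.

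If $f\in\cN_G$ is non-zero, then $G^*Gf=f$, and so
\[ Gf=\sum_{j\ge d}c_j\bar z^j,\qquad c_d\ne0, \]
for some $d\in\Z$. We call $d=\ord f$ the \emph{order} and $c_d$ the \emph{leading coefficient} of $f$, and we set $\ord0=+\infty$. Then $\ord(pf)=\ord f-\deg p$ for polynomials $p$, and
\[ \cM_G=\{f\in\cN_G:\ord f\ge1\}. \]
The next lemma uses the classical construction of a minimal basis (cf.\ \cite{F}).

\begin{lem}\label{basis}
There are a basis $f_0,\dots,f_{r-1}$ of $\cN_G$ and integers $k_0\ge\dots\ge k_{r-1}\ge1$ such that, for all polynomials $p_i$,
\begin{equation}\label{ordsum}
\ord\sum_i p_if_i=\min_i\,(k_i-\deg p_i).
\end{equation}
\end{lem}

\begin{proof}
A non-zero $f$ has order at most $\dim\cM_G$, because $z^jf\in\cM_G$ for $0\le j<\ord f$. We may therefore choose a basis for which the sum of the orders $k_i=\ord f_i$ is maximal. Suppose that the leading coefficients of the $f_i$ satisfy a non-trivial linear relation with coefficients $\lambda_i\in\C$. Among the indices with $\lambda_i\neq0$, let $l$ minimize $k_i$. Replacing $f_l$ by $\sum_{\lambda_i\ne0}\lambda_iz^{k_i-k_l}f_i$ gives a basis with a larger sum of orders, which is impossible.

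Thus the leading coefficients are linearly independent, and \eqref{ordsum} follows. Consequently,
\begin{equation}\label{Mform}
\cM_G=\Big\{\sum_i p_if_i:\deg p_i<k_i\text{ whenever }p_i\neq0\Big\}.
\end{equation}
Since $\cM_G$ generates $\cN_G$, every $k_i$ is positive.
\end{proof}

By \eqref{ordsum} and \eqref{Mform}, we have $\dim\cM_G=\sum k_i$ and
\begin{equation}\label{rank}
k_i\ge d\iff \cN_G\text{ contains $i+1$ independent elements of order at least }d.
\end{equation}
So $(k_0,\dots,k_{r-1})$ depends only on $G$. We call it the \emph{type} of $G$. It will turn out to be the sequence of Alexeev and Peller.

\begin{lem}\label{exact}
Let \eqref{red} be a reduction of $G\in\cB$ of index $a$. Write $u=\bar z^a\bar h/h$ as in Fact \ref{scalar}, and put $g=hv$ and $\pi f=\Theta^tf$.
\begin{enumerate}
\item $g\in\cM_G$ and $\ord g=a$.
\item $\pi\cM_G=\cM_\Psi$, $\pi\cN_G=\cN_\Psi$, and $\ord\pi f\ge\ord f$ for $f\in\cN_G$.
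\item The kernel of $\pi$ in $\cN_G$ is $\C[z]g$.
\end{enumerate}
In particular, the rank of $\cN_\Psi$ is one less than that of $\cN_G$, and $\dim\cM_\Psi=\dim\cM_G-a$.
\end{lem}

\begin{proof}
We have $G=u\bar wv^*+\Xi\Psi\Theta^t$. Thus $Gg=\bar z^a\overline{hw}$, and (1) follows from $h(0)w(0)\ne0$. Since $V$ and $W$ are unitary-valued,
\begin{equation}\label{norms}
\Psi\pi f=\Xi^*Gf,\qquad \|f\|_2^2-\|Gf\|_2^2=\|\pi f\|_2^2-\|\Psi\pi f\|_2^2
\end{equation}
for $f\in H^2(\C^n)$. As $\Xi^*$ is anti-analytic, it follows that $\pi\cM_G\subset\cM_\Psi$ and that $\pi$ does not decrease orders.

For surjectivity we use the lifting of Peller and Young \cite{PY1,PY2} (see also \cite[Lemma 3.2]{C}). Let $A$ and $B$ be left inverses of $\Theta$ and $\Xi$ in $H^\infty$. Given $\xi\in\cM_\Psi$ and $\varphi\in H^2$, put $f=A^t\xi+\varphi v$. Then $\pi f=\xi$. Since $\Xi=(I-\bar ww^t)B^*$,
\[ Gf=B^*\Psi\xi+\bar w\,(u\varphi+uv^*A^t\xi-w^tB^*\Psi\xi). \]
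Because $T_u$ is onto, we can choose $\varphi$ so that the expression in parentheses lies in $H^2_-$. Then $Gf\in H^2_-(\C^m)$, and $f\in\cM_G$ by \eqref{norms}. This proves (2).

Clearly $\pi g=0$. If $f\in\cN_G$ and $\pi f=0$, then $f=\varphi v$, where $\varphi\in H^2$ by Fact \ref{coouter}. For large $N$, the function $\bar z^NGf=\bar z^Nu\varphi\bar w$ lies in $H^2_-(\C^m)$. Applying Fact \ref{coouter} to $w$, we get $\bar z^Nu\varphi\in H^2_-$. By Fact \ref{scalar}, $\varphi\in\C[z]h$. This proves (3). The last assertion follows because $\cM_G\cap\C[z]g$ has dimension $a$.
\end{proof}

We can now describe the result of a single reduction.

\begin{thm}\label{step}
Let $G\in\cB$ have type $k=(k_0,\dots,k_{r-1})$, where $r\ge1$.
\begin{enumerate}
\item[(a)] Suppose that a reduction of $G$ has index $a$ and that its lower block has type $(q_0,\dots,q_{r-2})$. Then there is an $s\in\{0,\dots,r-1\}$ such that
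\[ q_i\ge k_i\ \ (i<s),\qquad q_i=k_{i+1}\ \ (i\ge s),\qquad a=k_s-\sum_{i<s}(q_i-k_i). \]
\item[(b)] Let $(b_0,\dots,b_{r-1})$ be a rearrangement of $k$. Let $n_1,\dots,n_{r-1}$ be non-negative integers such that $n_j=0$ unless $b_j\ge b_0$, and suppose that $a=b_0-\sum n_j\ge1$. Then $G$ has a reduction of index $a$ whose lower block has, up to order, type $(b_j+n_j)_{1\le j<r}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) In the notation of Lemmas \ref{basis} and \ref{exact}, write $g=\sum_{l\le s}p_lf_l$ with $p_s\ne0$. The elements $\pi f_l$, $l\ne s$, are independent, because no non-zero multiple of $g$ is a combination of the $f_l$ with $l\neq s$. Also $\ord\pi f_l\ge k_l$. By \eqref{rank}, $q_i\ge k_i$ for $i<s$ and $q_i\ge k_{i+1}$ for $i\ge s$.

Fix $i$ with $s\le i\le r-2$, and let $\xi\in\cN_\Psi$ have finite order $d>k_{i+1}$. Write $\xi=\pi f$ with $f=\sum c_lf_l$, $c_l\in\C[z]$. Since $z^{d-1}\xi\in\cM_\Psi$, we also have $z^{d-1}\xi=\pi f'$ for some $f'\in\cM_G$. The difference $z^{d-1}f-f'$ is a multiple of $g$. Hence, for $l>s$, the coefficient of $f_l$ in $f'$ is $z^{d-1}c_l$. If $l>i$, then $k_l\le d-1$, and \eqref{Mform} forces $c_l=0$.

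Therefore $\xi$ lies in the image under $\pi$ of the module spanned by $f_0,\dots,f_i$. That module contains $g$, so its image has rank $i$. By \eqref{rank}, $q_i\le k_{i+1}$. The formula for $a$ now follows from $\dim\cM_\Psi=\dim\cM_G-a$.

(b) Renumber the basis so that $\ord f_j=b_j$. For $1\le j<r$, put $\alpha_j=(z-j)^{n_j}$. Let $\alpha=\prod_j\alpha_j$ and
\begin{equation}\label{vector}
f=\alpha f_0+\sum_{j:\,n_j>0}\frac{\alpha}{\alpha_j}f_j.
\end{equation}
The polynomial coefficients in \eqref{vector} have no common zero. By \eqref{ordsum}, $\ord f=a$, so $f\in\cM_G$. Fact \ref{PT}(a) provides a reduction with $\pi f=0$. By Lemma \ref{exact}, $f=pg$ for a polynomial $p$. This polynomial divides all the coefficients in \eqref{vector}, so it is constant. Thus the reduction has index $a$.

Let $n_j>0$. All coefficients in \eqref{vector} other than that of $f_j$ are divisible by $\alpha_j$, so $(\alpha/\alpha_j)\pi f_j\in\alpha_j\cN_\Psi$. As $\alpha/\alpha_j$ and $\alpha_j$ are coprime, $\pi f_j=\alpha_j\xi_j$ for some $\xi_j\in\cN_\Psi$. The same is trivially true if $n_j=0$. The elements $\xi_1,\dots,\xi_{r-1}$ are independent, since $f$ involves $f_0$, and
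\[ \ord\xi_j=\ord\pi f_j+n_j\ge b_j+n_j. \]
By \eqref{rank}, the type of $\Psi$ is termwise at least the non-increasing rearrangement of $(b_j+n_j)_{1\le j<r}$. Both sequences have sum $\dim\cM_G-a$, so they are equal.
\end{proof}

\section{The set of sequences of thematic indices}\label{seq}

Given a sequence $b=(b_0,\dots,b_{r-1})$, write $i\prec j$ if $i<j$ and $b_i\le b_j$. This relation is transitive. A set $U\subset\{0,\dots,r-1\}$ is an \emph{upper set for $b$} if $i\in U$ and $i\prec j$ imply $j\in U$. Let $e_0,\dots,e_{r-1}$ be the standard basis of $\Z^r$.

\begin{thm}\label{main}
Let $G\in L^\infty(\M_{m,n})$ be badly approximable with $\|H_G\|_{\rm e}<\|H_G\|$, and let $k=(k_0,\dots,k_{r-1})$ be its non-increasing sequence of thematic indices. Every sequence of thematic indices for $G$ has length $r$. For a sequence $a=(a_0,\dots,a_{r-1})$ of positive integers, the following are equivalent.
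\begin{enumerate}
\item[(i)] $a$ is a sequence of thematic indices for $G$.
\item[(ii)] $a\in\cS(k)$.
\item[(iii)] There are a rearrangement $b$ of $k$ and integers $n_{ij}\ge0$ such that
\[ a=b+\sum_{i\prec j}n_{ij}(e_j-e_i). \]
\item[(iv)] $\sum a_j=\sum k_j$, and there is a rearrangement $b$ of $k$ such that
\[ \sum_{j\in U}a_j\ge\sum_{j\in U}b_j\quad\text{for every upper set $U$ for $b$.} \]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\|G\|_\infty=1$, so that $G\in\cB$. We prove the theorem with $k$ defined as the type of $G$. This suffices: the type satisfies (iii), so it is then a non-increasing sequence of thematic indices, and there is only one such sequence.

Each reduction lowers the rank of the module by one, and $\Psi\in\cB$ satisfies $\|H_\Psi\|<1$ exactly when $\cN_\Psi=\{0\}$. Hence the sequences of thematic indices are the sequences of indices of $r$ successive reductions with $t=1$. The inductions below start from the trivial case $r=0$.

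(i)$\Rightarrow$(ii). Apply Theorem \ref{step}(a) to the first reduction. Starting from $k$, carry the entry in position $s$ to the front as follows. For $i=s-1,\dots,0$, replace the pair $(k_i,y)$ in positions $i,i+1$ by $(y-(q_i-k_i),\,q_i)$. This is a move, because
\[ 1\le a_0\le y-(q_i-k_i)\le y\le k_s\le k_i. \]
We arrive at $(a_0,q_0,\dots,q_{r-2})$. By induction, further moves turn $(q_0,\dots,q_{r-2})$ into $(a_1,\dots,a_{r-1})$.

(ii)$\Rightarrow$(iii). It is enough to show that (iii) survives a move $(x,y)\mapsto(x',y')$ in positions $i,i+1$. If $b_i\le b_{i+1}$, increase $n_{i,i+1}$ by $x-x'$. If $b_i>b_{i+1}$, the representation has no term $n_{i,i+1}$. Interchanging the labels $i$ and $i+1$ throughout then gives a representation of the sequence with $(y,x)$ in place of $(x,y)$. Now $i\prec i+1$, and we set $n_{i,i+1}=y-x'$.

(iii)$\Rightarrow$(i). Put $n_{ij}=0$ when $i\not\prec j$. For the given $b$, choose a representation with $\sum n_{ij}$ minimal. Then $n_{0i}$ and $n_{ij}$ are never both positive, since otherwise we could lower each by one and raise $n_{0j}$ by one.

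We have $a_0=b_0-\sum_jn_{0j}$. By Theorem \ref{step}(b), there is a reduction of index $a_0$ whose lower block has, up to order, the type $b'$ given by $b'_j=b_j+n_{0j}$, $1\le j<r$. Moreover,
\[ (a_1,\dots,a_{r-1})=b'+\sum_{1\le i<j}n_{ij}(e_j-e_i). \]
If $n_{ij}>0$ here, then $b'_i=b_i\le b_j\le b'_j$. So (iii) holds for the lower block, and induction completes the factorization.

(iii)$\Rightarrow$(iv). If $i\prec j$, the coordinates of $e_j-e_i$ have a non-negative sum over every upper set, and their total sum is zero.

(iv)$\Rightarrow$(iii). Place $b_i-a_i$ demands at each $i$ with $b_i>a_i$, and $a_j-b_j$ supplies at each $j$ with $a_j>b_j$. There are as many demands as supplies. Join a demand at $i$ to a supply at $j$ if $i\prec j$. Given a set of demands, let $U$ be the smallest upper set containing their positions. Every supply in $U$ is joined to one of the given demands, and by (iv) there are at least as many supplies as demands in $U$. Hall's marriage theorem yields a perfect matching. Let $n_{ij}$ count its edges between $i$ and $j$.
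\end{proof}

The proof is constructive: \eqref{vector} specifies the maximizing vector to use at each step. Next, we show that different superoptimal singular values do not interact.

\begin{thm}\label{all}
Let $\Phi$ be an admissible very badly approximable matrix function whose distinct non-zero superoptimal singular values are $\sigma_1>\dots>\sigma_\ell$. Let $k^{(\nu)}$ be the indices belonging to $\sigma_\nu$ in a monotone non-increasing thematic factorization. A sequence is the sequence of indices of a thematic factorization of $\Phi$ if and only if it belongs to
\[ \cS(k^{(1)})\times\dots\times\cS(k^{(\ell)}). \]
\end{thm}

\begin{proof}
A thematic factorization of $\Phi$ consists of a partial one for the value $\sigma_1$, followed by a thematic factorization of the remaining block $\Psi$. By Theorem \ref{main}, the possible indices of the first part form the set $\cS(k^{(1)})$. By Fact \ref{resid}, the block $\Psi$ differs only by constant unitary factors from the block $\Psi_0$ left by the monotone non-increasing factorization. Such factors can be absorbed into thematic functions, so they do not affect the possible indices.

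If $\ell=1$, then $\Psi_0=0$. Otherwise $\Psi_0$ is very badly approximable, with values $\sigma_2,\dots,\sigma_\ell$ and monotone non-increasing indices $k^{(2)},\dots,k^{(\ell)}$. It is admissible by Fact \ref{PT}(b). Induction on $\ell$ finishes the proof.
\end{proof}

Recall that $a$ \emph{majorizes} $k$ if the two sequences have the same length and sum and, for every $j$, the $j$ largest entries of $a$ have sum at least $k_0+\dots+k_{j-1}$.

\begin{cor}\label{major}
Let $G$ and $k$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Every rearrangement of $k$ is a sequence of thematic indices for $G$.
\item A non-decreasing sequence of positive integers is a sequence of thematic indices for $G$ if and only if it majorizes $k$.
\item The non-decreasing sequence of thematic indices is unique if and only if $r=1$ or $k_1=1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take all $n_{ij}=0$ in (iii). The result of a move majorizes the sequence to which it is applied, which gives necessity in (2). For sufficiency, let $b$ be the non-decreasing rearrangement of $k$. Its non-empty upper sets are the sets $\{j,\dots,r-1\}$, so (iv) holds.

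Finally, both this $b$ and $(1,\dots,1,\sum k_j-r+1)$ majorize $k$. They coincide exactly when $r=1$ or $k_1=1$. In that case no other non-decreasing sequence of positive integers majorizes $k$.
\end{proof}

\begin{ex}
For $k=(4,2,2)$, we have the moves
\[ (4,2,2)\to(4,1,3)\quad\text{and}\quad(4,2,2)\to(2,4,2)\to(2,1,5). \]
By Theorem \ref{step}(a), the first index either equals $k_0$ or is at most $k_1$. So $(3,1,4)$ is not a sequence of thematic indices, although it majorizes $k$.
\end{ex}

\begin{ex}
If $k=(\kappa,\dots,\kappa)$, there is only one rearrangement. By (iv), $\cS(k)$ consists of the positive sequences with sum $r\kappa$ such that $a_0+\dots+a_{j-1}\le j\kappa$ for all $j$. The standard count of these lattice paths gives the Fuss--Catalan number $\frac1{(\kappa-1)r+1}\binom{\kappa r}{r}$.
\end{ex}

\section{Recognizing a sequence of thematic indices}\label{hard}

For a fixed rearrangement $b$, condition (iv) is a matching problem and is easy to test. We now show that the choice of $b$ is a real difficulty, already for $G=\diag(\bar z^{k_0},\dots,\bar z^{k_{r-1}})$. In this section, $m$ and $n$ no longer denote matrix sizes.

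We use an auxiliary device. A \emph{program} is a finite sequence of instructions acting on a non-increasing list of integers $(R_1,\dots,R_N)$, which initially is $(0)$. The instructions are of three kinds.
\begin{itemize}
\item Copy an entry, placing the copy next to it, or delete an entry other than the last.
\item $[i,w]$, where $i<N$ and $w\in\Z$: simultaneously replace $R_j$ by $R_j+w$ for $j\le i$, and by $\min\{R_j,R_i+w\}$ for $j>i$.
\item The \emph{switch} $\langle i;\alpha,\beta,d\rangle$, where $i+1<N$ and $\alpha,\beta,d\in\Z$ with $d>0$: perform either
\[ \text{(A)}\ \ [i,\alpha-d]\text{ and then }[i+1,d-\beta],\qquad\text{or}\qquad\text{(B)}\ \ [i+1,-\beta]\text{ and then }[i,\alpha]. \]
\end{itemize}
A \emph{run} is a choice of an option for each switch. It \emph{succeeds} if the last entry is non-negative at the end. Note that every step of a run preserves the termwise order between lists.

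\begin{lem}\label{simulate}
Given a program with parameters written in unary, one can construct in polynomial time two sequences $k$ and $a$, also in unary, such that $a\in\cS(k)$ if and only if some run succeeds.
\end{lem}

\begin{proof}
We place \emph{marks} and \emph{sites} on the real line; only their order matters. The marks correspond to the current entries, and we start with one mark. A copy inserts a mark immediately after the old one, and a deletion erases a mark. The instruction $[i,w]$ inserts a site $p$ immediately after the $i$th mark. A switch inserts sites $p$ and $p'$ immediately after the $i$th and $(i+1)$th marks. The last mark stays to the right of all sites.

List the steps $[i,w]$ of a run, including those inside switches, in order of execution as pairs $(p_1,w_1),\dots,(p_L,w_L)$ of a site and a weight. Put $F_0=0$ and
\begin{equation}\label{profile}
F_\ell(x)=\min_{y_1\le\dots\le y_\ell\le x}\ \sum_{t\le\ell:\ p_t>y_t}w_t.
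\end{equation}
The function $F_\ell$ is non-increasing and is constant on intervals that avoid $p_1,\dots,p_\ell$. Minimizing over $y_\ell$ last, we obtain
\[
F_\ell(x)=\begin{cases}F_{\ell-1}(x)+w_\ell,&x<p_\ell,\\
\min\{F_{\ell-1}(x),\,F_{\ell-1}(p_\ell-0)+w_\ell\},&x>p_\ell.\end{cases}
\]
By induction, after $\ell$ steps the entries of the list are the values of $F_\ell$ at the marks.

The sets $\{t:p_t>y_t\}$ with $y_1\le\dots\le y_L$ are exactly the sets $U$ satisfying
\begin{equation}\label{upper}
t\in U,\ \ t'<t,\ \ p_{t'}>p_t\ \Longrightarrow\ t'\in U.
\end{equation}
Indeed, given such a $U$, take $y_t=\max\{p_{t'}:t'\le t,\ t'\notin U\}$, with a fixed point left of all sites as the maximum of the empty set. Hence a run succeeds if and only if $\sum_{t\in U}w_t\ge0$ for all $U$ satisfying \eqref{upper}.

The sum of all weights is the same for every run. Append one more step $(p_{L+1},w_{L+1})$, with a site to the left of all others and with weight equal to minus this sum. A set satisfying \eqref{upper} and containing $L+1$ contains everything, so it has weight zero. Thus the criterion for success is unchanged.

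Let $r=L+1$. Let $C\ge1$ bound all the numbers $|w|$, $|\alpha|$, $d$, $|d-\beta|$ and $|w_{L+1}|$. Consider the instructions that have sites, including the appended one. In order of execution, give them integer heights that decrease in steps of $(2r+1)C$ and end at $C+1$.
\begin{itemize}
\item For $[i,w]$ of height $M$, set $a_p=M+w$ and put the value $M$ into $k$.
\item For a switch of height $M$, set $a_p=M+\alpha$ and $a_{p'}=M+d-\beta$, and put the values $M+d$ and $M$ into $k$.
\end{itemize}
Order $a$ by the positions of the sites. All entries are positive and polynomially bounded. The entries of $k$ are distinct, and $\sum a_j=\sum k_j$.

Suppose that $b$ satisfies (iv) of Theorem \ref{main}. The set $U$ of sites at which $b$ takes the values of the first $\nu$ instructions is an upper set. If it were not the set of sites of these instructions, we would have
\[ \sum_{p\in U}(a_p-b_p)\le2rC-(2r+1)C<0. \]
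As this holds for each $\nu$, the sites of each instruction carry its own values.

Such rearrangements $b$ correspond to runs: option A is $b_p=M+d$, and option B is $b_{p'}=M+d$. Listing the sites by decreasing $b_p$, with weights $a_p-b_p$, gives the sequence $(p_t,w_t)$ of the corresponding run. The upper sets for $b$ are the sets satisfying \eqref{upper}. The lemma follows from Theorem \ref{main}.
\end{proof}

\begin{thm}\label{NP}
The problem of deciding whether $a\in\cS(k)$ is NP-complete. This remains true when the entries of $k$ and $a$ are written in unary.
\end{thm}

\begin{proof}
The data in (iii) of Theorem \ref{main} form a certificate, and the proof of that theorem shows that we can take $n_{ij}\le\sum k_l$. So the problem is in NP.

We reduce from Exact Cover, which is NP-complete \cite{K}: given subsets $S_1,\dots,S_n$ of $\{1,\dots,m-1\}$, decide whether some of them form a partition of this set. We may assume that $m\ge4$. By Lemma \ref{simulate}, it suffices to construct a suitable program.

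Let $B$ be a positive integer, to be fixed below. We encode a vector $\rho\in\Z^m$ with all $|\rho_i|\le B$ by the list
\[ R_i=9B(m+1-i)+\rho_i\quad(1\le i\le m),\qquad R_{m+1}=0. \]
Consecutive entries differ by at least $7B$ and at most $11B$. The list for $\rho=0$ is produced by $m$ copies followed by $[1,9B],\dots,[m,9B]$. We need three operations on $\rho$.

\emph{Addition.} For $|w|\le B$, the instruction $[i,w]$, followed by $[i-1,-w]$ if $i>1$, adds $w$ to $\rho_i$ and changes nothing else.

\emph{Test.} Let $i<m$ and $0\le c\le B$. The instructions $[i,c-9B]$, $[i,9B-c]$ replace $\rho_{i+1}$ by $\min\{\rho_{i+1},\rho_i+c\}$. Next copy the $(i+1)$th entry, perform $[i+1,9B+c]$ and $[i,-9B-c]$, and delete the $i$th entry. This replaces $\rho_i$ by $\min\{\rho_i,\rho_{i+1}+c\}$. Call the whole operation $P(i)$. If $|\rho_i-\rho_{i+1}|\le c$, it leaves $\rho$ unchanged, and we say that the test is \emph{passed}. Otherwise it strictly lowers $\sum\rho_j$. It never increases $\max|\rho_j|$.

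\emph{Transfer.} Let $i<m$ and $0<x\le B$. Put $h=6B$ and $(u,v)=(R_i,R_{i+1})$, so that
\[ h+x\le u-v\le2h. \]
Expand $(u,v)$ to $(u,u,u,v,v)$ by copying. The switch $\langle i;x,0,h+x\rangle$ turns these five entries into
\[ \text{(A)}\ \ (u+x,\,u+x,\,u-h,\,v,\,v)\qquad\text{or}\qquad\text{(B)}\ \ (u+x,\,u,\,u,\,v,\,v). \]
Let $y$ be the third entry, and apply $\langle i+2;0,x,h+x\rangle$. This lowers the first three entries by $x$. It replaces the fifth by $\min\{v,y-h-x\}$ in option A, and by $v-x$ in option B. Now keep only the second and fifth of the five entries. The four outcomes are
\[
\begin{array}{ll}
\text{AB}:\ (u,\ v-x),\qquad&\text{BA}:\ (u-x,\ v),\\
\text{AA}:\ (u,\ u-2h-x),\qquad&\text{BB}:\ (u-x,\ v-x).
\end{array}
\]
The other entries of the list are unchanged in the outcomes AB and BA, and are never increased. So the lists produced by AA and BB are termwise at most the list produced by AB. Since all steps preserve order, we may disregard AA and BB when deciding whether a successful run exists.

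We can thus subtract $x$, at will, from $\rho_i$ or from $\rho_{i+1}$. Follow this by adding $x$ to $\rho_i$, or else by adding $x$ to $\rho_{i+1}$. For every integer $\xi$ with $0<|\xi|\le B$, we obtain an operation $T(i,\xi)$ that, at will, either does nothing or adds $\xi$ to $\rho_i$ and $-\xi$ to $\rho_{i+1}$.

\emph{The program.} Put $c=2n$ and $K=4n+1$, and let $\chi_t$ be the indicator function of $S_t$. Start from $\rho=0$. For $t=1,\dots,n$, perform the following round:
\begin{enumerate}
\item $T(i,K+\chi_t(i))$ for $1\le i\le m-1$;
\item $P(i)$ for $2\le i\le m-2$;
\item $T(i,-K)$ for $1\le i\le m-1$;
\item $P(i)$ for $1\le i\le m-1$.
\end{enumerate}
Let $B$ be the sum of $|\xi|$ over all these transfers. Then $c\le B$, and $|\rho_j|\le B$ before and after each of the operations above.

Let $R^*$ be the list encoding $\rho^*=(1,0,\dots,0,-1)$. End the program with $[i,-R_i^*]$, $[i,R_i^*]$ for $i=m,m-1,\dots,1$. Each such pair leaves the first $i$ entries unchanged and replaces the last entry by its minimum with $R_i-R_i^*$. Hence a run succeeds exactly when $\rho\ge\rho^*$ termwise after the $n$ rounds. Transfers preserve $\sum\rho_j$, failed tests lower it, and $\sum\rho_j^*=0$. So a run succeeds if and only if it passes all tests and reaches $\rho=\rho^*$.

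Put $\sigma_i=\rho_1+\dots+\rho_i$. As long as the tests are passed, $\sigma_0=\sigma_m=0$, the transfer $T(i,\xi)$ optionally adds $\xi$ to $\sigma_i$ alone, and $P(i)$ checks that
\[ |2\sigma_i-\sigma_{i-1}-\sigma_{i+1}|\le2n. \]
Write $\sigma_i=K\tau_i+s_i$, where $s_i\in[0,n]$ collects the terms $\chi_t(i)$ added so far. Since $K>4n$, the test $P(i)$ is passed if and only if $2\tau_i=\tau_{i-1}+\tau_{i+1}$.

Suppose that $\tau=0$ at the start of round $t$. After (1), the sequence $\tau_1,\dots,\tau_{m-1}$ consists of zeros and ones and has at least three terms. The tests (2) say that it is an arithmetic progression, that is, constant. Since $\tau_0=\tau_m=0$, the tests (4) say that $\tau=0$ again. Thus a round that passes its tests adds either $\chi_t$ or $0$ to $(\sigma_1,\dots,\sigma_{m-1})$, and both are possible.

Finally, $\rho=\rho^*$ means that $\sigma_1=\dots=\sigma_{m-1}=1$. So some run succeeds if and only if there is an exact cover. The length and the parameters of the program are polynomial in $m$ and $n$.
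\end{proof}

\section{A very badly approximable function that is not admissible}\label{nonadm}

Thematic factorizations are defined without reference to admissibility, so one may ask whether Theorems \ref{main} and \ref{all} hold for every function that has one. They do not, since all elements of $\cS(k)$ have the same sum.

We use two classical results. First, a bounded positive definite matrix weight $\Omega$ with $\log\det\Omega\in L^1$ equals $F^*F$ for a bounded analytic square matrix function $F$ with outer determinant \cite{WM}. Second, $T_{\bar h/h}$ is invertible if $h$ is outer and $|h|^2$ is a Helson--Szeg\H{o} weight (see \cite[Chapter 3]{Pe}). The latter holds if $|h|^2$ is comparable to $|1-z|^\gamma$ with $|\gamma|<1$.

\begin{thm}
There is a unitary-valued very badly approximable $2\times2$ matrix function that has thematic factorizations with indices $(1,1)$ and with indices $(1,2)$.
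\end{thm}

\begin{proof}
Put $\varepsilon=|1-z|^{1/3}$ on $\T$, and factor
\[ \Omega=\begin{pmatrix}1&\varepsilon\\\varepsilon&\varepsilon^2+\varepsilon^4\end{pmatrix}=F^*F \]
as above. Then $D=\det F$ is outer and $|D|=\varepsilon^2$. Since $\Omega$ is real, $U=\bar z\bar FF^{-1}$ is unitary-valued.

Let $f$ be either column of $F$, so that $Uf=\bar z\bar f$. Write $f=hv$, where $h$ is outer and $|h(\zeta)|=\|f(\zeta)\|_{\C^2}$ on $\T$. The inner column $v=(v_1,v_2)^t$ is co-outer, because a common inner divisor of its entries would divide $D$. Hence
\[ V=\begin{pmatrix}v_1&-\bar v_2\\v_2&\bar v_1\end{pmatrix} \]
is thematic, and $\det V=1$. The upper left entry of the unitary-valued function $V^tUV$ is $\bar z\bar h/h$, which is unimodular. So $V^tUV$ is diagonal. Comparing determinants, we find that
\[ V^tUV=\diag\big(\bar z\bar h/h,\ \bar z\bar h_1/h_1\big),\qquad h_1=D/h. \]

For the second column of $F$, both $|h|^2=\varepsilon^2(1+\varepsilon^2)$ and $|h_1|^2=\varepsilon^2/(1+\varepsilon^2)$ are comparable to $|1-z|^{2/3}$. This gives a thematic factorization with indices $(1,1)$.

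For the first column, we may take $h=1$. Then $h_1=(1-z)h_2$, where $h_2$ is outer and $|h_2|^2=|1-z|^{-2/3}$. Thus $\bar z\bar h_1/h_1=-\bar z^2\bar h_2/h_2$, and the indices are $(1,2)$. Having a thematic factorization, $U$ is very badly approximable.
\end{proof}

\end{document}
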